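\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathcal P}}
\def\W{{\mathcal W}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\X{{\mathcal X}}
\def\N{{\mathcal N}}
\def\Lip{{\mathcal L}}
\def\eps{\varepsilon}

\title{The optimal rate of convergence in the non-exponential Sanov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacker extended Sanov's theorem by replacing relative entropy with any convex penalty having compact sub-level sets. We determine the worst-case error in this limit theorem, at every sample size and on every Polish space, without assuming convexity or compactness. For Wasserstein-Lipschitz test functions the error is, up to a universal constant, the worst-case error in the ordinary law of large numbers for empirical measures. On bounded spaces this holds for all penalties, and on unbounded spaces it holds within each class defined by moment constraints. The main ingredient is a comparison between adapted and independent sampling: on every bounded separable metric space, the sequential and classical Rademacher complexities of the Lipschitz functions agree up to a universal constant.
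\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to replace the limit in Lacker's extension of Sanov's theorem \cite{lacker} by an inequality which is valid for every sample size and has the best possible order. We first recall the setting and state the result, and then turn to its consequences and to earlier work.

Let $E$ be a Polish space with a compatible metric $d$, not necessarily complete. Give the set $\P(E)$ of Borel probability measures the weak topology. Write $\P_1(E)$ for the measures with a finite first moment and $\W$ for the $1$-Wasserstein distance. Let $X_1,\ldots,X_n$ be the coordinates on $E^n$. Given $P \in \P(E^n)$, let $\nu_k$ be the conditional law of $X_k$ given $X_1,\ldots,X_{k-1}$, and set
\[
L_n = \frac1n\sum_{k=1}^n\delta_{X_k}, \qquad S_n = \frac1n\sum_{k=1}^n\nu_k.
\]
A \emph{penalty} is a Borel function $\alpha : \P(E) \to (-\infty,\infty]$ which is bounded from below and finite somewhere. For bounded measurable $f : E^n \to \R$, define
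\[
\rho_n(f) = \sup_{P \in \P(E^n)}\E^P\Big[f(X_1,\ldots,X_n) - \sum_{k=1}^n\alpha(\nu_k)\Big], \qquad \rho = \rho_1.
\]
The main theorem of \cite{lacker} says that if $\alpha$ is convex and has compact sub-level sets, then
\begin{equation}\label{eq:lacker}
\lim_{n\to\infty}\frac1n\rho_n(nF\circ L_n) = \sup_{\nu}\big(F(\nu)-\alpha(\nu)\big), \qquad F \in C_b(\P(E)).
\end{equation}
The proof passes to convergent subsequences and gives no rate.

For a general penalty, put
\[
\bar\alpha(\nu) = \sup_{f \in C_b(E)}\Big(\int f\,d\nu - \rho(f)\Big),
\qquad
\Delta_n(\alpha,F) = \frac1n\rho_n(nF\circ L_n) - \sup_{\nu}\big(F(\nu)-\bar\alpha(\nu)\big),
\]
where the last supremum is over the domain of $F$. By convex duality, $\bar\alpha=\alpha$ when $\alpha$ is convex and lower semicontinuous, so $\Delta_n$ is the error in \eqref{eq:lacker}. We compare it with the error in the law of large numbers,
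\[
e_n(\mu) = \int_{E^n}\W(L_n,\mu)\,d\mu^n, \qquad e_n(\M) = \sup_{\mu \in \M}e_n(\mu).
\]
We say that $F$ has \emph{modulus} $\omega$ if $|F(\mu)-F(\nu)| \le \omega(\W(\mu,\nu))$, where $\omega$ is continuous, concave and nondecreasing, with $\omega(0)=0$. Throughout, $C$ denotes a universal constant whose value may change from line to line.

\begin{theorem}\label{th:main}
Suppose $d$ is bounded, and let $e_n = e_n(\P(E))$. For every penalty $\alpha$, every $F : \P(E) \to \R$ with modulus $\omega$, and every $n \ge 1$,
\[
-\omega(e_n) \le \Delta_n(\alpha,F) \le \omega(Ce_n).
\]
The order is optimal on every space and for every $n$:
\[
e_n \le \sup\big\{|\Delta_n(\alpha,F)| : \alpha \text{ a penalty},\ F \text{ $1$-Lipschitz}\big\} \le Ce_n.
\]
The same is true if the supremum is restricted to convex penalties with compact sub-level sets.
\end{theorem}

When $\alpha$ is finite at only one point, \eqref{eq:lacker} is the law of large numbers. The theorem says that this case is already the worst one, up to a constant which depends on neither $\alpha$, $n$, nor the space. At the other end, when $\alpha$ is the relative entropy $H(\cdot\,|\,\mu)$, it gives a finite-sample form of Sanov's theorem: for $1$-Lipschitz $F$,
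\[
\Big|\frac1n\log\int_{E^n}e^{nF\circ L_n}\,d\mu^n - \sup_\nu\big(F(\nu)-H(\nu\,|\,\mu)\big)\Big| \le Ce_n.
\]

Any estimate for i.i.d.\ empirical measures which is uniform in the law, such as the covering number bounds of \cite{dudley,weed-bach}, now transfers to \eqref{eq:lacker}. For $E=[0,1]^D$, the known orders of $e_n$ \cite{akt,dudley,fournier-guillin,talagrand} show that the worst-case error has exact order
\[
n^{-1/2} \ \ (D=1), \qquad (\log n/n)^{1/2} \ \ (D=2), \qquad n^{-1/D} \ \ (D \ge 3).
\]

The limit \eqref{eq:lacker} has been extended to Markov chains in \cite{eckstein} and applied on Wiener space in \cite{blt}. For functions of a sample mean in $\R^D$, it was studied by semigroup methods in \cite{blessing-kupper}. In that finite-dimensional setting the rate $n^{-1/2}$ is known, for sublinear expectations \cite{fpss} and for convex expectations \cite{bjkl}. We know of no earlier rate which covers general penalties and functions of the whole empirical measure.

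\subsection{Limit theorems without convexity or compactness}

Theorem \ref{th:main} identifies the spaces on which the limit theorem needs no hypothesis on the penalty. It also contains \eqref{eq:lacker}.

\begin{corollary}\label{co:limit}
\begin{enumerate}
\item[(i)] Suppose $d$ is bounded. Then $\Delta_n(\alpha,F) \to 0$ for all penalties $\alpha$ and all Lipschitz $F$ if and only if $(E,d)$ is totally bounded.
\item[(ii)] If $\bar\alpha$ has compact sub-level sets, then $\Delta_n(\alpha,F) \to 0$ for all $F \in C_b(\P(E))$.
\end{enumerate}
\end{corollary}

\subsection{Unbounded spaces and heavy tails}

On an unbounded space the error depends on the tails that $\alpha$ permits. Fix $o \in E$ and let
\[
A_i = \{x \in E : 2^i < d(o,x) \le 2^{i+1}\}, \qquad i \in \mathbb Z.
\]
Call $\M \subset \P_1(E)$ a \emph{radial class} if, whenever $\mu \in \M$, it contains every $\eta \in \P(E)$ with $\eta(A_i) \le \mu(A_i)$ for all $i$. One example is $\P(E)$ itself when $d$ is bounded. Another is the moment class $\{\mu : \sum_i 2^{is}\mu(A_i) \le R\}$, for $s \ge 1$.

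\begin{theorem}\label{th:general}
Let $\alpha$ be a penalty, and let $F : \P_1(E) \to \R$ be bounded with modulus $\omega$. Let $\M$ be a radial class which contains $\{\bar\alpha \le c\}$ for some $c > \inf\alpha + \sup F - \inf F$. Then, for every $n \ge 1$,
\[
-\omega(e_n(\M)) \le \Delta_n(\alpha,F) \le \omega(Ce_n(\M)).
\]
For each nonempty radial class $\M$ and each $n$, the supremum of $|\Delta_n(\alpha,F)|$ over such pairs with $\omega(t)=t$ is at least $e_n(\M)$.
\end{theorem}

Consider, for instance, the penalty $\alpha(\nu) = \|d\nu/d\mu\|_{L^p(\mu)}-1$, which is used in \cite{lacker} for heavy-tailed $\mu$. Let $E=\R^D$ with $D \ge 3$, let $1<p<\infty$, and suppose $\mu$ has a moment of order $sp/(p-1)$, where $s>1$ and $s \neq D/(D-1)$. By H\"older's inequality, each sub-level set of $\alpha$ lies in a moment class of order $s$. Theorem \ref{th:general} and \cite[Theorem 1]{fournier-guillin} then give
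\[
\Delta_n(\alpha,F) = O\big(n^{-1/D}+n^{-(s-1)/s}\big) \quad \text{for bounded Lipschitz } F.
\]

\subsection{Adapted sequences and martingales}

The upper bounds above rest on the following comparison, which is the main work of the paper. Here $\E^PS_n$ denotes the mean measure of $S_n$.

\begin{theorem}\label{th:martingale}
Let $\M$ be a radial class. If $P \in \P(E^n)$ satisfies $\E^PS_n \in \M$, then
\[
\E^P\,\W(L_n,S_n) \le Ce_n(\M).
\]
\end{theorem}

The closest earlier results come from the theory of uniform martingale laws of large numbers. Rakhlin, Sridharan and Tewari \cite{rst} bound such quantities by sequential Rademacher complexities, and bound those by entropy integrals. Block, Dagan and Rakhlin \cite{bdr} sharpen the integral bound. They show that it is tight for classes whose sequential fat-shattering dimension is $O(\delta^{-p})$ with $p<2$, with constants depending on the class.

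For Lipschitz functions, entropy integrals can lose an unbounded factor. On the square they give $\log n/\sqrt n$. The Fourier argument of Bobkov and Ledoux \cite{bobkov-ledoux} uses only orthogonality and gives the correct order there, but it needs the Euclidean structure. Nor is there a general principle to appeal to, since for indicators of half-lines the classical complexity tends to zero and the sequential one does not.

Our proof compares the two complexities without computing either. Each sample is moved to the nearest available mass in a fixed reservoir, and the moved sequence is dominated by independent Gaussian noise. The moves start inside the random set where the reservoir runs out. We split a Lipschitz function into one part supported on this set and another which is locally described by a few symbols. The first part contributes at most half of the quantity being bounded, because independent copies of the set are nearly disjoint. The second is handled by a union bound.

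\subsection{What remains open}

Our bounds are optimal uniformly over a class of penalties, and a particular penalty may converge faster. We do not know whether $e_n(\M)$ in Theorem \ref{th:martingale} can be replaced by $e_n(\E^PS_n)$. The constant $C$ produced by the proof is large, and we have not tried to optimize it.

\subsection{Outline of the paper}

Section \ref{se:duality} derives Theorems \ref{th:main} and \ref{th:general} and Corollary \ref{co:limit} from Theorem \ref{th:martingale}. Section \ref{se:adapted} reduces Theorem \ref{th:martingale} to a comparison of Rademacher averages, which is proven in Section \ref{se:core}. Two lemmas on predictable sums are deferred to Appendix \ref{se:appendix}.

\section{Convex duality and the error bounds}\label{se:duality}

The use of $S_n$ and Jensen's inequality in the upper bound follows \cite{dupuis-ellis,lacker}. The backward recursion in the lower bound is that of \cite[Appendix A]{lacker}.

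\subsection*{Proof of Theorems \ref{th:main} and \ref{th:general}}
Theorem \ref{th:main} is the case $\M=\P(E)$, so we work in the setting of Theorem \ref{th:general}. Write
\[
V_n = \frac1n\rho_n(nF\circ L_n), \qquad V = \sup_{\nu \in \P_1(E)}\big(F(\nu)-\bar\alpha(\nu)\big).
\]
We have $\bar\alpha \le \alpha$, and the choice $f=0$ shows that $\inf\bar\alpha=\inf\alpha$. Testing with near-minimizers of $\alpha$ and with their $n$-fold products shows that both $V$ and $V_n$ are at least $\inf F - \inf\alpha$, which exceeds $\sup F - c$. We may therefore restrict the supremum in $V$ to $\{\bar\alpha \le c\}$, and the supremum in $V_n$ to those $P$ with $\E^P\frac1n\sum_k\alpha(\nu_k) \le c$.

\textbf{Upper bound:} Fix such a $P$. Since $\bar\alpha$ is a supremum of continuous affine functions,
\[
\bar\alpha(S_n) \le \frac1n\sum_k\alpha(\nu_k), \qquad \bar\alpha(\E^PS_n) \le \E^P\bar\alpha(S_n) \le c.
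\]
Hence $\E^PS_n \in \M$, and in particular $S_n \in \P_1(E)$ a.s. By Theorem \ref{th:martingale} and concavity of $\omega$,
\[
\E^P\Big[F(L_n)-\frac1n\sum_k\alpha(\nu_k)\Big]
\le \E^P\big[F(S_n)-\bar\alpha(S_n)+\omega(\W(L_n,S_n))\big]
\le V+\omega(Ce_n(\M)).
\]

\textbf{Lower bound:} Set $\phi_n = nF\circ L_n$, and recursively $\phi_{k-1}(x) = \rho(\phi_k(x,\cdot))$ for $x \in E^{k-1}$. As $\rho$ is $1$-Lipschitz for the supremum norm, each $\phi_k$ is bounded and uniformly continuous.

Fix $\delta>0$. Partition $E^{k-1}$ into countably many Borel sets, on each of which $x \mapsto \phi_k(x,\cdot)$ varies by at most $\delta$ in supremum norm. On each set use a single measure which is $\delta$-optimal at one of its points. This gives a Borel kernel $\nu_k$ with
\[
\int\phi_k(x,\cdot)\,d\nu_k(x) - \alpha(\nu_k(x)) \ge \phi_{k-1}(x)-3\delta.
\]
Summing over $k$ under the law built from these kernels, and letting $\delta \to 0$, we get $\rho_n(\phi_n) \ge \phi_0$.

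Now let $\bar\alpha(\nu) \le c$. The definition of $\bar\alpha$ gives $\phi_{k-1}(x) \ge \int\phi_k(x,\cdot)\,d\nu-\bar\alpha(\nu)$. Iterating,
\[
V_n \ge \frac{\phi_0}{n} \ge \int F(L_n)\,d\nu^n-\bar\alpha(\nu) \ge F(\nu)-\bar\alpha(\nu)-\omega(e_n(\M)).
\]
Taking the supremum over $\nu$ proves the lower bound.

\textbf{Optimality:} For $\mu \in \M$, let $\alpha$ be $0$ at $\mu$ and $\infty$ elsewhere. This penalty is convex and has compact sub-level sets. For $F = \W(\cdot,\mu)\wedge l$ we have $\Delta_n(\alpha,F) = \int\W(L_n,\mu)\wedge l\,d\mu^n$, which increases to $e_n(\mu)$ as $l \to \infty$. \hfill\qedsymbol

\subsection*{Proof of Corollary \ref{co:limit}}
(i) If $E$ is a union of $N$ disjoint Borel sets of diameter at most $\delta$, then $e_n \le 2\delta+\operatorname{diam}(E)\sqrt{N/n}$. So $e_n \to 0$ on a totally bounded space, and Theorem \ref{th:main} applies.

Otherwise $E$ contains an infinite $\delta$-separated set for some $\delta>0$. Choose disjoint subsets $B_n$ of it with $|B_n|=2n$, and let $\mu_n$ be uniform on $B_n$. The set $M$ of countable mixtures of the $\mu_n$ is closed and convex. Let $\alpha$ be $0$ on $M$ and $\infty$ elsewhere, and let $F$ be the $\W$-distance to $M$. Under $\mu_n^n$, every element of $M$ gives mass at most $1/2$ to the support of $L_n$. Thus $\Delta_n(\alpha,F) \ge \delta/2$ for all $n$.

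(ii) The claim does not involve $d$. By embedding $E$ in the Hilbert cube we may take $d$ totally bounded, and then $\W$ metrizes $\P(E)$. The Lipschitz functions
\[
F_l(\nu) = \inf_\eta\big(F(\eta)+l\W(\eta,\nu)\big), \qquad F^l(\nu) = \sup_\eta\big(F(\eta)-l\W(\eta,\nu)\big)
\]
take values in $[\inf F,\sup F]$ and converge monotonically to $F$ from below and from above. By Dini's theorem they converge uniformly on each sub-level set of $\bar\alpha$. Hence $\sup(F_l-\bar\alpha)$ and $\sup(F^l-\bar\alpha)$ both tend to $\sup(F-\bar\alpha)$. Apply (i) to $F_l$ and $F^l$, and use the monotonicity of $\rho_n$. \hfill\qedsymbol

\section{Adapted sequences in Wasserstein distance}\label{se:adapted}

From now on the letter $\eps$, with any subscript, denotes independent symmetric signs. We use two standard facts. First, a real Lipschitz function on a subset of a metric space extends to the whole space with the same Lipschitz constant and the same supremum norm. Second, the \emph{contraction principle} \cite[Theorem 4.4]{ledoux-talagrand} says that $\E\|\sum c_k\eps_kz_k\| \le \E\|\sum\eps_kz_k\|$ for any seminorm, fixed vectors $z_k$, and $c_k \in [-1,1]$.

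Let $A$ be a nonempty separable metric space of diameter at most $r$, where $r>0$. For a finite signed measure $z$ on $A$ and an integer $N \ge 1$, put
\[
\|z\|_A = \sup\Big\{\int f\,dz : f \text{ is $1$-Lipschitz},\ |f| \le r\Big\},
\qquad
R_A(N) = \sup_{x_1,\ldots,x_N \in A}\E\Big\|\sum_{l=1}^N\eps_l\delta_{x_l}\Big\|_A.
\]
Adjoin to $A$ a point $\partial$ at which all test functions vanish. A \emph{strategy} in $A$ consists of a filtration $(\F_k)_{k=0}^n$ of any finite length, together with signs $\eps_k$ and points $x_k \in A\cup\{\partial\}$. We require that $x_k$ be $\F_{k-1}$-measurable, and that $\eps_k$ be $\F_k$-measurable and independent of $\F_{k-1}$. The \emph{sum} and the \emph{mean size} of the strategy are
\[
Z = \sum_{k=1}^n\eps_k\delta_{x_k}, \qquad m = \E\,\#\{k : x_k \ne \partial\}.
\]

\begin{proposition}\label{pr:rademacher}
Every strategy in $A$ with mean size $m>0$ satisfies
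\[
\E\|Z\|_A \le C\,\frac mN\,R_A(N), \qquad N = \lceil m\rceil.
\]
\end{proposition}

With $m=N=n$, this says that the sequential Rademacher complexity of the Lipschitz class is at most a universal multiple of the classical one. The proof is in Section \ref{se:core}.

\subsection*{Proof of Theorem \ref{th:martingale}}
The decomposition into annuli is in the spirit of \cite{fournier-guillin}, and the symmetrization is that of \cite{rst}. Let $\|z\|$ be the supremum of $\int f\,dz$ over $1$-Lipschitz $f$ with $f(o)=0$, so that $\W(\mu,\nu)=\|\mu-\nu\|$. For the annulus $A_i$ use $r=2^{i+2}$. Put
\[
\bar\mu = \E^PS_n, \qquad m_i = n\bar\mu(A_i), \qquad N_i = \lceil m_i\rceil, \qquad \beta_i = \frac{m_i}{N_i}R_{A_i}(N_i),
\]
with $\beta_i=0$ if $m_i=0$.

\textbf{Step 1:} We show that $n\E^P\W(L_n,S_n) \le C\sum_i\beta_i$. Construct the sequence as follows. Given the past, draw $X_k^+$ and $X_k^-$ independently from $\nu_k$, and then draw a sign $\eps_k$. Let $X_k = X_k^{\eps_k}$ and $X_k' = X_k^{-\eps_k}$. Then $(X_1,\ldots,X_n)$ has law $P$, and conditionally on this vector $X_k'$ has law $\nu_k$. By Jensen's inequality,
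\[
n\E\,\W(L_n,S_n) \le \E\Big\|\sum_k\eps_k\big(\delta_{X_k^+}-\delta_{X_k^-}\big)\Big\|
\le \sum_i\sum_\pm\E\Big\|\sum_k\eps_k1_{A_i}(X_k^\pm)\delta_{X_k^\pm}\Big\|_{A_i}.
\]
Each inner sum comes from a strategy in $A_i$ of mean size $m_i$, so Proposition \ref{pr:rademacher} applies.

\textbf{Step 2:} We show that $\sum_i\beta_i \le Cne_n(\M)$. It suffices to bound the sum over a finite set $I$ of indices of equal parity, all with $m_i>0$. For $i \in I$, choose $x_{i,1},\ldots,x_{i,N_i} \in A_i$ attaining at least half of $R_{A_i}(N_i)$. Let $Y$ be a random point which takes the label $(i,l)$ and the value $x_{i,l}$ with probability $m_i/(2nN_i)$, and which equals $o$ otherwise. Its law $\eta$ lies in $\M$, and $\eta\{o\} \ge 1/2$.

Let $Y_k,Y_k'$ be independent copies of $Y$, and note that $\|\delta_o\|=0$. Symmetry, the contraction principle, and Jensen's inequality in $(Y_k')$ give
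\[
2ne_n(\eta) \ge \E\Big\|\sum_k\eps_k(\delta_{Y_k}-\delta_{Y_k'})\Big\|
\ge \E\Big\|\sum_k\eps_k1_{\{Y_k'=o\}}\delta_{Y_k}\Big\|
\ge \frac12\E\Big\|\sum_k\eps_k\delta_{Y_k}\Big\|.
\]
If $j \ge i+2$, then $A_i$ and $A_j$ are at distance at least $2^{j-1}$. Test functions for the norms $\|\cdot\|_{A_i}$, $i \in I$, therefore combine into a $10$-Lipschitz function vanishing at $o$. Hence
\[
40ne_n(\eta) \ge \sum_{i \in I}\E\Big\|\sum_k\eps_k1_{A_i}(Y_k)\delta_{Y_k}\Big\|_{A_i}.
\]
Each label $(i,l)$ occurs among $Y_1,\ldots,Y_n$ with probability at least $1-e^{-m_i/(2N_i)} \ge m_i/(4N_i)$. By the contraction principle we may keep only the first occurrence of each label. Attach the signs to the labels, and apply Jensen's inequality to the indicators of occurrence. This shows that the $i$th term is at least $\beta_i/8$. \hfill\qedsymbol

\section{Sequential Rademacher averages of Lipschitz functions}\label{se:core}

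\subsection{Reduction to a finite space}

Let $\X$ be a finite metric space of diameter at most $1$, and take $r=1$. Place $\partial$ at distance $1$ from every point of $\X$, and write $\X_\partial = \X\cup\{\partial\}$. Let $\Lip$ be the set of $1$-Lipschitz functions on $\X_\partial$ vanishing at $\partial$. In this section $\|z\| = \|z\|_\X = \max_{f \in \Lip}\langle z,f\rangle$, where $\langle z,f\rangle=\int f\,dz$. Define
\[
\gamma = \sup\Big\{\E\Big\|\sum_{x \in \X}c_x\eps_x\delta_x\Big\| : \sum_xc_x^2 \le 1\Big\}.
\]

\begin{proposition}\label{pr:finite}
Every strategy in $\X$ satisfies $\E\|Z\| \le C\gamma\sqrt m$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{pr:rademacher}]
By scaling we may take $r=1$. Write $R=R_A$. If $m \le 1$, then $\E\|Z\|_A \le m = mR(1)$.

Let $m>1$, so that $m/N \ge 1/2$, and put $\delta = 3R(N)/N$. There cannot be $N$ points in $A$ at mutual distances at least $\delta$, since the test functions $f(x_l)=\eps_l\delta/2$ would give $R(N) \ge N\delta/2$. So there is a set $\X \subset A$ with fewer than $N$ points which is within $\delta$ of every point of $A$. Moving each $x_k \ne \partial$ to a nearest point of $\X$ changes $\E\|Z\|_A$ by at most $m\delta \le 3R(N)$. By Proposition \ref{pr:finite}, it remains to show that $\gamma\sqrt N \le CR(N)$.

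Given $\sum c_x^2 \le 1$, let $\xi_x$ be independent sums of $\lceil Nc_x^2\rceil$ signs. At most $2N$ signs are used in total, and Khintchine's inequality gives $\E|\xi_x| \ge |c_x|\sqrt{N/3}$. By symmetry, Jensen's inequality and the contraction principle,
\[
2R(N) \ge R(2N) \ge \E\Big\|\sum_x\eps_x|\xi_x|\delta_x\Big\| \ge \sqrt{N/3}\ \E\Big\|\sum_xc_x\eps_x\delta_x\Big\|. \qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{pr:finite}}

Let $\sigma$ be the least constant such that $\E\|Z\| \le \sigma\sqrt m$ for all strategies in $\X$. It is finite, because
\[
\E\|Z\| \le \sum_{x \in \X}\E|Z\{x\}| \le \sqrt{|\X|\,m}.
\]
Fix a strategy with $m>0$. We will show that
\begin{equation}\label{eq:goal}
\E\|Z\| \le \big(\sigma/2+C\gamma\big)\sqrt m.
\end{equation}
This gives $\sigma \le \sigma/2+C\gamma$, which proves the proposition.

Let $r_j=2^{-j}$, and let $B(x,t)$ denote closed balls in $\X_\partial$. Choose $T_0 \subset T_1 \subset \cdots$ so that $T_j$ is a maximal subset of $\X_\partial$ with mutual distances at least $r_j$. For large $j$ we have $T_j=\X_\partial$, and we let $\pi_j$ be the identity. For smaller $j$, let $\pi_j$ be $\pi_{j+1}$ followed by a fixed nearest point map onto $T_j$. Then $\pi_j$ fixes $T_j$, and
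\[
d(x,\pi_jx) \le 2r_j, \qquad \pi_i\pi_j = \pi_i \ \text{ for } i \le j.
\]

\textbf{Step 1: Moving the samples.}
Let $\mu = \E\sum_{k : x_k \ne \partial}\delta_{x_k}$, a measure of total mass $m$, and let $K=900^2$. Put a stock of mass $K\mu\{x\}$ at each $x \in \X$, and an unlimited stock at $\partial$. At time $k$, remove one unit of mass from the remaining stock, taking the mass nearest to $x_k$ first and breaking ties by a fixed rule. Let $\upsilon_k$ be the probability measure removed, and let $\ell_k$ be the largest distance from $x_k$ to its support. Both are $\F_{k-1}$-measurable.

Let $U \subset \X$ be the set of points with no stock left at the end, and let $h(x) = d(x,\X_\partial\setminus U)$. The function $h$ is $1$-Lipschitz and bounded by $1$. Every point at distance less than $\ell_k$ from $x_k$ is empty after time $k$. Also, the stock $K\mu(U)$ was entirely removed at times with $x_k \ne \partial$. Therefore
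\begin{equation}\label{eq:stock}
\ell_k \le h(x_k), \qquad \E\mu(U) \le m/K, \qquad \sum_k\upsilon_k \le K\mu \ \text{ on } \X.
\end{equation}

We next average the $\upsilon_k$, so that the destination of a move changes only rarely. If $\ell_k=0$, put $\kappa_k = \upsilon_k = \delta_{x_k}$. If $\ell_k>0$, define $j_k$ and $a_k$ by
\[
66r_{j_k} \le \ell_k < 132r_{j_k}, \qquad a_k = \pi_{j_k}x_k.
\]
The times with a given value of $(j_k,a_k)$ form a \emph{group}. Number the members of each group in increasing order, starting from $1$. For $p \ge 0$, the members numbered $2^p,\ldots,2^{p+1}-1$ form the $p$th \emph{batch}. For $k$ in the $p$th batch, let $\kappa_k$ be the average of the measures $\upsilon$ over the members of its group whose numbers lie in $(2^{p-1},2^p]$.

Then $\kappa_k$ is $\F_{k-1}$-measurable, is constant on each batch, and is supported in $B(a_k,134r_{j_k})$. The intervals $(2^{p-1},2^p]$ are disjoint and contain at least $2^{p-1}$ integers, so $\sum_k\kappa_k \le 2K\mu$ on $\X$. By Lemma \ref{le:gaussian},
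\begin{equation}\label{eq:moved}
Y := \sum_k\eps_k\kappa_k \quad \text{satisfies} \quad \E\|Y\| \le \gamma\sqrt{\pi Km}.
\end{equation}

\textbf{Step 2: Functions supported on $U$.}
Let $\Psi = \max\{\langle Z,g\rangle : g \in \Lip,\ g=0 \text{ off } U\}$. We claim that
\begin{equation}\label{eq:absorb}
\E\Psi \le \sigma\sqrt m/6.
\end{equation}
Take $M=900$ independent copies $(Z_s,U_s)$ of $(Z,U)$, with maximizers $g_s$. The function
\[
g = \max_sg_s^+-\max_sg_s^-
\]
lies in $2\Lip$ and agrees with $g_s$ off the set $U_s' = \bigcup_{s' \ne s}U_{s'}$. Hence
\[
\sum_s\langle Z_s,g_s\rangle = \Big\langle\sum_sZ_s,g\Big\rangle+\sum_s\big\langle Z_s|_{U_s'},g_s-g\big\rangle
\le 2\Big\|\sum_sZ_s\Big\|+3\sum_s\big\|Z_s|_{U_s'}\big\|.
\]
Running the copies one after another shows that $\sum_sZ_s$ is the sum of a strategy of mean size $Mm$.

The set $U_s'$ is independent of the $s$th copy, so it may be revealed at time $0$. Replacing the points outside $U_s'$ by $\partial$ then shows that $Z_s|_{U_s'}$ is the sum of a strategy. Its mean size is $\E\mu(U_s')$, which is at most $Mm/K$ by \eqref{eq:stock}. The definition of $\sigma$ now gives
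\[
\E\Psi \le \sigma\sqrt m\,\big(2/\sqrt M+3\sqrt{M/K}\big) = \sigma\sqrt m/6.
\]

\textbf{Step 3: A Whitney net in $U$.}
Steps 3 and 4 are carried out for each fixed outcome. For $x \in U$, define its \emph{level}
\[
i(x) = \min\{i \ge 0 : h(\pi_ix) \ge 64r_i\}.
\]
It is finite because $h(x)>0$, and positive because $h \le 1$. Comparing $h(x)$ with $h(\pi_{i(x)}x)$ and $h(\pi_{i(x)-1}x)$ gives
\begin{equation}\label{eq:level}
62r_{i(x)} \le h(x) < 132r_{i(x)}.
\end{equation}
Let $\Gamma_i = \{\pi_ix : x \in U,\ i(x)=i\} \subset T_i$. The conditions defining $i(x)=i$ involve only $\pi_ix$, and they force $h(x)>0$. So for any $x \in \X_\partial$,
\begin{equation}\label{eq:cell}
\pi_ix \in \Gamma_i \iff x \in U \text{ and } i(x)=i.
\end{equation}
In particular, the points of $\Gamma_i$ have level $i$.

If $b \in \Gamma_i$, then $64r_i \le h(b) < 132r_i$. Together with \eqref{eq:level}, this shows that every $x \in B(b,17r_i)$ satisfies
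\begin{equation}\label{eq:near}
47r_i \le h(x) \le 149r_i, \qquad x \in U, \qquad |i(x)-i| \le 1.
\end{equation}
Moreover, if $\ell_k>0$, then $h(a_k) \ge \ell_k-2r_{j_k} \ge 64r_{j_k}$, and so $i(x_k) \le j_k$.

We will count net points using the sets $\Lambda_j = \{z \in T_j : 62r_j \le h(z) \le 2^{15}r_j\}$. They satisfy
\begin{equation}\label{eq:packing}
\sum_jr_j^2|\Lambda_j| \le 40\gamma^2.
\end{equation}
To see this, restrict $j$ to one residue class modulo $10$. Distinct points of $\Lambda_j$ are at least $r_j$ apart. If $z \in \Lambda_j$ and $z' \in \Lambda_{j'}$ with $j' \ge j+10$, then $d(z,z') \ge h(z)-h(z') \ge 30r_j$. So every assignment of values $\pm r_j/2$ to the points $z \in \Lambda_j$ extends to an element of $\Lip$. Taking $c_z$ proportional to $r_j$ in the definition of $\gamma$ gives $\sum r_j^2|\Lambda_j|/4 \le \gamma^2$ within the class. Summing over the ten classes proves \eqref{eq:packing}.

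\textbf{Step 4: Splitting a test function.}
Fix $f \in \Lip$. Put $v=f$ off $U$, and $v(b) = r_i\lceil f(b)/r_i\rceil$ for $b \in \Gamma_i$. Define
\[
u(x) = \min\Big\{v(z)+2d(x,z) : z \in (\X_\partial\setminus U)\cup\textstyle\bigcup_i\Gamma_i\Big\}.
\]
Each term in the minimum is at least $f(x)+d(x,z)$. Thus $u=f$ off $U$, and $u \in 2\Lip$. For $x \in U$, the choice $z=\pi_{i(x)}x$ gives $u(x) \le f(x)+7r_{i(x)}$. Every minimizer is therefore within $7r_{i(x)}$ of $x$.

Near a point of $\Gamma_i$, the function $u$ has a short description. Let $\Sigma = (\mathbb Z/99\mathbb Z)\cup\{*\}$. For $b \in T_i$ and $\xi \in \Sigma^{T_{i+1}}$, put $\N_i(b) = T_{i+1}\cap B(b,17r_i)$ and
\[
u_i^{b,\xi}(x) = \min\big\{r_{i+1}[\xi(z)-\xi(b)]+2d(x,z) : z \in \N_i(b),\ \xi(z) \ne *\big\}.
\]
Here $[\,\cdot\,]$ is the representative in $\{-49,\ldots,49\}$, and we set $u_i^{b,\xi}=0$ if $\xi(b)=*$. These functions are nonrandom and $2$-Lipschitz, and they depend on $\xi$ only through its restriction to $\N_i(b)$.

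Define $\xi_i \in \Sigma^{T_{i+1}}$ by $\xi_i(z) = v(z)/r_{i+1} \bmod 99$ for $z \in \Gamma_{i-1}\cup\Gamma_i\cup\Gamma_{i+1}$, and $\xi_i(z)=*$ otherwise. Then
\begin{equation}\label{eq:code}
u = v(b)+u_i^{b,\xi_i} \quad \text{on } B(b,3r_i), \qquad \text{for } b \in \Gamma_i.
\end{equation}
Indeed, let $x \in B(b,3r_i)$. By \eqref{eq:near}, a minimizer $z$ for $u(x)$ is within $14r_i$ of $x$, and hence within $17r_i$ of $b$. By \eqref{eq:near} again, $z \in \Gamma_{i-1}\cup\Gamma_i\cup\Gamma_{i+1}$, so $z \in \N_i(b)$ and $\xi_i(z) \ne *$. For every $z \in \N_i(b)$ with $\xi_i(z) \ne *$, we have $|v(z)-v(b)| \le 19r_i = 38r_{i+1}$. Hence $v(z)-v(b) = r_{i+1}[\xi_i(z)-\xi_i(b)]$, and \eqref{eq:code} follows.

For $\ell_k>0$ and a nonrandom $i \le j_k$, define the $\F_{k-1}$-measurable probability measure
\[
w_k^i = \begin{cases} \kappa_k & \text{if } j_k \ge i+8,\\ \delta_{a_k} & \text{if } i \le j_k < i+8.\end{cases}
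\]
It is supported in $B(x_k,136r_{j_k})$. Since $\pi_ia_k=\pi_ix_k$ and $134r_{i+8}<r_i$, it is also supported in $B(\pi_ix_k,3r_i)$. We now write
\begin{equation}\label{eq:split}
\langle Z,f\rangle = \langle Z,f-u\rangle+\langle Y,u\rangle+Q_1(f)+Q_2(f),
\end{equation}
where
\[
Q_1(f) = \sum_{k : \ell_k>0}\eps_k\big\langle\delta_{x_k}-w_k^{i(x_k)},u\big\rangle, \qquad
Q_2(f) = \sum_{k : \ell_k>0}\eps_k\big\langle w_k^{i(x_k)}-\kappa_k,u\big\rangle.
\]
The function $f-u$ lies in $3\Lip$ and vanishes off $U$. So the first two terms in \eqref{eq:split} are at most $3\Psi$ and $2\|Y\|$. In view of \eqref{eq:moved} and \eqref{eq:absorb}, the inequality \eqref{eq:goal} will follow once we bound $\E\sup_fQ_1(f)$ and $\E\sup_fQ_2(f)$ by $C\gamma\sqrt m$.

\textbf{Step 5: The term $Q_1$.}
Fix $i \le j$, and let $I_j = \{k : \ell_k>0,\ j_k=j\}$. Only finitely many $I_j$ can be nonempty, as $\X$ is finite. For $k \in I_j$, put
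\[
b_k = \pi_ix_k, \qquad \psi_k(\xi) = \frac{\big\langle\delta_{x_k}-w_k^i,\,u_i^{b_k,\xi}\big\rangle}{272r_j} \in [-1,1].
\]
By \eqref{eq:cell} and \eqref{eq:code}, the terms of $Q_1(f)$ with $j_k=j$ and $i(x_k)=i$ add up to
\[
272r_j\sum_{k \in I_j,\ b_k \in \Gamma_i}\eps_k\psi_k(\xi_i).
\]
Apply Lemma \ref{le:union} with $\mathcal B=T_i$, $\mathcal Z=T_{i+1}$, $\N=\N_i$ and $t=r_i\sqrt m/\gamma$. By \eqref{eq:near}, $\N_i(b) \subset \Lambda_{i+1}$ for each $b \in \Gamma_i$. The last display is therefore at most
\[
272r_j\Big(\frac{20r_i\sqrt m}{\gamma}|\Lambda_{i+1}|+\Xi_{ij}\Big),
\qquad \text{with} \quad \E\,\Xi_{ij} \le \frac{3\gamma\,\E|I_j|}{r_i\sqrt m}.
\]
Here $\Xi_{ij}$ is the maximum appearing in the lemma, and it does not depend on $f$.

Now sum over $i \le j$. We have $\sum_{j \ge i}r_j = 2r_i$, $\sum_{i \le j}r_j/r_i \le 2$, and $\sum_j\E|I_j| \le m$. With \eqref{eq:packing}, this gives
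\[
\E\sup_fQ_1(f) \le \frac{C\sqrt m}{\gamma}\,\E\sum_ir_i^2|\Lambda_{i+1}|+C\gamma\sqrt m \le C\gamma\sqrt m.
\]

\textbf{Step 6: The term $Q_2$.}
Consider a nonempty group $(j,a)$. By \eqref{eq:cell} and the inequality $i(x_k) \le j$, all its members satisfy $i(x_k)=i(a)$. The group contributes to $Q_2(f)$ only if $i(a) \le j < i(a)+8$, and in that case $a \in \Lambda_j$ by \eqref{eq:level}.

Let $D_p$ be the sum of the signs in the $p$th batch of the group, and let $D(j,a) = \sum_p|D_p|$. The number $\langle\delta_a-\kappa_k,u\rangle$ is constant on each batch, and its absolute value is at most $268r_j$. By the Cauchy--Schwarz inequality and \eqref{eq:packing},
\begin{equation}\label{eq:Q2}
\sup_fQ_2(f) \le 268\sum_j\sum_{a \in \Lambda_j}r_jD(j,a) \le C\gamma\Big(\sum_j\sum_{a \in T_j}D(j,a)^2\Big)^{1/2}.
\end{equation}

Fix $j$ and $a \in T_j$. Let $G$ be the size of the group and $G_p$ the size of its $p$th batch. Let $\tau_p+1$ be the first time in that batch, with $\tau_p=n$ if the batch is empty. The $\tau_p$ are nondecreasing stopping times, $D_p$ is $\F_{\tau_{p+1}}$-measurable, and
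\[
\E[D_p^2\,|\,\F_{\tau_p}] = \E[G_p\,|\,\F_{\tau_p}] \le 2^p1_{\{G \ge 2^p\}}.
\]
Hence $\sum_p\E[|D_p|\,|\,\F_{\tau_p}] \le 4\sqrt G$. The differences $|D_p|-\E[|D_p|\,|\,\F_{\tau_p}]$ are orthogonal, and their second moments add up to at most $\E G$. It follows that $\E D(j,a)^2 \le 25\,\E G$.

The expected group sizes add up to at most $m$, so \eqref{eq:Q2} gives $\E\sup_fQ_2(f) \le C\gamma\sqrt m$. This proves \eqref{eq:goal}. \hfill\qedsymbol

\appendix

\section{Two lemmas on predictable sums}\label{se:appendix}

In both lemmas, $(\F_k)$ and $(\eps_k)$ are as in the definition of a strategy. The first uses the familiar device of completing a martingale to a Gaussian vector.

\begin{lemma}\label{le:gaussian}
Let $\kappa_k$ be $\F_{k-1}$-measurable probability measures on $\X_\partial$. Suppose $\sum_k\kappa_k \le \lambda$ on $\X$, for a nonrandom finite measure $\lambda$. Then
\[
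\E\Big\|\sum_k\eps_k\kappa_k\Big\| \le \gamma\sqrt{\pi\lambda(\X)/2}.
\]
\end{lemma}

\begin{proof}
Restrict all measures to $\X$, and regard them as vectors in $\R^\X$. Let $\zeta_k$ be i.i.d.\ standard normal variables independent of $\F_n$, and put $Y' = \sum_k\eps_k|\zeta_k|\kappa_k$. For $\phi \in \R^\X$, Jensen's inequality gives
\[
q(\phi) := \sum_k\langle\kappa_k,\phi\rangle^2 \le \int\phi^2\,d\lambda.
\]
Conditionally on $\F_n$ and $(\zeta_k)$, let $Y''$ be a centered Gaussian vector with covariance form $\int\phi^2\,d\lambda-q(\phi)$.

Each $\eps_k|\zeta_k|$ is standard normal and independent of $\F_{k-1}$ and $\zeta_1,\ldots,\zeta_{k-1}$. Successive conditioning shows that $\E\exp(\mathrm i\langle Y',\phi\rangle+q(\phi)/2)=1$. Therefore
\[
\E\exp\big(\mathrm i\langle Y'+Y'',\phi\rangle\big) = \exp\Big(-\frac12\int\phi^2\,d\lambda\Big).
\]
So $Y'+Y''$ has the law of $\sum_x\sqrt{\lambda\{x\}}\,\zeta_x\delta_x$, with i.i.d.\ standard normal $\zeta_x$. Conditioning on the $|\zeta_x|$ shows that its expected norm is at most $\gamma\sqrt{\lambda(\X)}$. Finally, $\E[Y'+Y''\,|\,\F_n] = \sqrt{2/\pi}\sum_k\eps_k\kappa_k$, and Jensen's inequality completes the proof.
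\end{proof}

The second lemma is a union bound, proven by the standard method of mixing exponential supermartingales. Its right-hand side does not involve the size of $\mathcal B$, which is what allows Step 5 to sum over all scales.

\begin{lemma}\label{le:union}
Let $\mathcal B \subset \mathcal Z$ be finite sets, and let $\Sigma$ have $100$ elements. For $b \in \mathcal B$ let $\N(b) \subset \mathcal Z$ contain $b$, and write $\N(\Gamma) = \bigcup_{b \in \Gamma}\N(b)$. Let $I \subset \{1,\ldots,n\}$ be a random set. For $k \in I$, let $b_k \in \mathcal B$, and let $\psi_k : \Sigma^{\mathcal Z} \to [-1,1]$ depend only on the coordinates in $\N(b_k)$. Suppose that $\{k \in I\}$, $b_k$ and $\psi_k$ are $\F_{k-1}$-measurable. Then, for every $t>0$,
\[
\E\max_{\Gamma \subset \mathcal B,\ \xi \in \Sigma^{\mathcal Z}}\Big(\sum_{k \in I,\ b_k \in \Gamma}\eps_k\psi_k(\xi)-20t|\N(\Gamma)|\Big) \le \frac{3\,\E|I|}{t}.
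\]
\end{lemma}

\begin{proof}
The \emph{rank} of $k \in I$ is the number of $k' \in I$ with $k' \le k$ and $b_{k'}=b_k$. Let $J_0$ consist of the times of rank greater than $t^2$. For $s \ge 1$, let $J_s$ consist of the times with rank in $(4^{-s}t^2,4^{1-s}t^2]$. We discard those $s$ with $4^{1-s}t^2<1$, so that finitely many remain. The event $\{k \in J_s\}$ is $\F_{k-1}$-measurable, and the set $\mathcal B_s = \{b_k : k \in J_s\}$ has at most $4^s|I|/t^2$ elements.

Fix $s$, and put $\theta=2^s/t$ and $p=4^{-s}/2$. Draw $\Gamma' \subset \mathcal B$ by including each point independently with probability $p$, and independently draw $\xi'$ uniformly from $\Sigma^{\mathcal Z}$. Let $\Pi_s$ be the average over $(\Gamma',\xi')$ of
\[
\exp\sum_{k \in J_s,\ b_k \in \Gamma'}\big(\theta\eps_k\psi_k(\xi')-\theta^2/2\big).
\]
Since $\cosh y \le e^{y^2/2}$, we have $\E\Pi_s \le 1$, and hence $\E\log\Pi_s \le 0$.

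Now fix an outcome and a pair $(\Gamma,\xi)$. The exponent for $(\Gamma',\xi')$ equals the one for $(\Gamma,\xi)$ whenever $\Gamma'\cap\mathcal B_s = \Gamma\cap\mathcal B_s$ and $\xi'=\xi$ on $\N(\Gamma)$. This happens with probability at least $p^{|\Gamma|}e^{-2p|\mathcal B_s|}100^{-|\N(\Gamma)|}$. As $|\Gamma| \le |\N(\Gamma)|$, we obtain
\[
\sum_{k \in J_s,\ b_k \in \Gamma}\eps_k\psi_k(\xi)
\le 2^{-s}\Big(t\log\Pi_s+t|\N(\Gamma)|\log(200\cdot4^s)+\frac{|I|}{t}\Big)+\frac\theta2\,\#\{k \in J_s : b_k \in \Gamma\}.
\]
The last term is at most $|I|/(2t)$ if $s=0$, and at most $2^{1-s}t|\Gamma|$ if $s \ge 1$.

Sum over $s$, and note that $\sum_{s \ge 0}2^{-s}\log(200\cdot4^s)+2<20$. The maximum in the statement is thus at most $t\sum_s2^{-s}\log\Pi_s+3|I|/t$. Taking expectations finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{akt}
M.~Ajtai, J.~Koml\'os, and G.~Tusn\'ady, \emph{On optimal matchings}, Combinatorica \textbf{4} (1984), 259--264.

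\bibitem{blt}
J.~Backhoff-Veraguas, D.~Lacker, and L.~Tangpi, \emph{Non-exponential Sanov and Schilder theorems on Wiener space: BSDEs, Schr\"odinger problems and control}, arXiv:1810.01980.

\bibitem{bjkl}
J.~Blessing, L.~Jiang, M.~Kupper, and G.~Liang, \emph{Convergence rates for Chernoff-type approximations of convex monotone semigroups}, arXiv:2310.09830.

\bibitem{blessing-kupper}
J.~Blessing and M.~Kupper, \emph{Nonlinear semigroups and limit theorems for convex expectations}, arXiv:2210.14096.

\bibitem{bdr}
A.~Block, Y.~Dagan, and A.~Rakhlin, \emph{Majorizing measures, sequential complexities, and online learning}, arXiv:2102.01729.

\bibitem{bobkov-ledoux}
S.G. Bobkov and M.~Ledoux, \emph{A simple Fourier analytic proof of the AKT optimal matching theorem}, Annals of Applied Probability \textbf{31} (2021), 2567--2584.

\bibitem{dudley}
R.M. Dudley, \emph{The speed of mean Glivenko-Cantelli convergence}, Annals of Mathematical Statistics \textbf{40} (1969), 40--50.

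\bibitem{dupuis-ellis}
P.~Dupuis and R.S. Ellis, \emph{A weak convergence approach to the theory of large deviations}, Wiley, 1997.

\bibitem{eckstein}
S.~Eckstein, \emph{Extended Laplace principle for empirical measures of a Markov chain}, arXiv:1709.02278.

\bibitem{fpss}
X.~Fang, S.~Peng, Q.-M. Shao, and Y.~Song, \emph{Limit theorems with rate of convergence under sublinear expectations}, Bernoulli \textbf{25} (2019), 2564--2596.

\bibitem{fournier-guillin}
N.~Fournier and A.~Guillin, \emph{On the rate of convergence in Wasserstein distance of the empirical measure}, Probability Theory and Related Fields \textbf{162} (2015), 707--738.

\bibitem{lacker}
D.~Lacker, \emph{A non-exponential extension of Sanov's theorem via convex duality}, arXiv:1609.04744.

\bibitem{ledoux-talagrand}
M.~Ledoux and M.~Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.

\bibitem{rst}
A.~Rakhlin, K.~Sridharan, and A.~Tewari, \emph{Sequential complexities and uniform martingale laws of large numbers}, Probability Theory and Related Fields \textbf{161} (2015), 111--153.

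\bibitem{talagrand}
M.~Talagrand, \emph{The Ajtai-Koml\'os-Tusn\'ady matching theorem for general measures}, Probability in Banach Spaces 8, Birkh\"auser, 1992, pp.~39--54.

\bibitem{weed-bach}
J.~Weed and F.~Bach, \emph{Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance}, Bernoulli \textbf{25} (2019), 2620--2648.

\end{thebibliography}

\end{document}
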